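# Monadic second-order logic on matroids of bounded decomposition width: a proof by one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král' proved that every monadic second-order property can be decided in linear time for matroids given by a decomposition of bounded width. We give a short, self-contained proof. Each inner node of the decomposition defines a multiplication table on $K+2$ symbols. We attach to each node a nested set of bounded size and show that the set at a node is the elementwise product of the sets at its children. The sentence is then evaluated directly on the set at the root.

## 1. The theorem

Let $M$ be a matroid with ground set $E$ and rank function $r$. Formulas of *monadic second-order logic* (MSO) use Boolean connectives, quantifiers over elements and subsets of $E$, equality, membership, and the predicate $\mathrm{ind}(X)$, which means $r(X)=|X|$.

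We recall the definition from [1]. For $K\ge1$, a *$K$-decomposition* of $M$ is a rooted tree whose leaves are the elements of $E$, each marked as a loop or a non-loop. Every inner node $v$ has an ordered pair of children and carries two tables
$$\varphi_v:\{0,\dots,K\}^2\to\{0,\dots,K\},\qquad \rho_v:\{0,\dots,K\}^2\to\{0,1,2,\dots\}.$$
(The table $\rho_v$ is called $\varphi_v^r$ in [1].) Let $E_v$ be the set of leaves of the subtree rooted at $v$. Every $X\subseteq E_v$ has a *colour* $c_v(X)$ and a *label* $\ell_v(X)$.

At a leaf, $c_v(X)=|X|$ and $\ell_v(X)$ is the number of non-loops in $X$. If $v$ has children $u,w$, then for $Y\subseteq E_u$ and $Z\subseteq E_w$,
$$
\begin{aligned}
c_v(Y\cup Z)&=\varphi_v\big(c_u(Y),c_w(Z)\big),\\
\ell_v(Y\cup Z)&=\ell_u(Y)+\ell_w(Z)-\rho_v\big(c_u(Y),c_w(Z)\big).
\end{aligned}\tag{1}
$$
The label function at the root must equal $r$. The empty set must have colour and label $0$ at every node, so $\varphi_v(0,0)=\rho_v(0,0)=0$.

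**Theorem** (Král' [1, Theorem 9 of the preprint]). *Fix an MSO sentence $\psi$ and an integer $K\ge 1$. Given a $K$-decomposition of an $n$-element matroid $M$, one can decide in time $O(n)$ whether $M$ satisfies $\psi$.*

As in [1], visiting a node and looking up a table entry take constant time. Our algorithm only compares the entries of $\rho_v$ with zero and does no arithmetic on them.

## 2. Earlier proofs and what is new

Hliněný [2] proved the corresponding result for matroids of bounded branch-width represented over a fixed finite field. Two kinds of argument have been used in later work on matroids.

**Equivalence in all contexts.** Král' [1] introduces $K$-halves, a gluing operation, signatures and interpretations. He calls two halves equivalent if no completion distinguishes them with respect to a given formula. An induction on formulas shows that there are finitely many classes. A further lemma shows that the classes compose, and their transition table is wired into the algorithm. Funk, Matthews and Mayhew [3] prove a finite-index theorem of this kind for hypergraphs.

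**Tree automata.** Strozecki [4] simplified Hliněný's proof by translating matroid formulas into formulas about labelled trees and invoking the theorem of Thatcher and Wright [5]. Funk, Mayhew and Newman [6] showed that a class of set systems has bounded decomposition width exactly when a tree automaton describes its independent sets. They check sentences by compiling them into automata. Bojańczyk [7] gives a related characterisation by MSO transductions.

The automata route is the simplest earlier route to the Theorem that I know. Even when cut down to this theorem alone, it has three stages:

1. Encode decompositions and variable assignments as trees over finite alphabets.
2. Build automata for the atomic formulas and prove them correct.
3. Prove closure under intersection, complement and projection, using determinisation, and apply these constructions by induction on the formula.

Citing [5] shortens the text, but only by moving the third stage elsewhere.

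**The present proof.** The contribution is a proof with a single lemma, which uses no outside result beyond the rules for prenex form. It rests on two observations.

- One operation on $K+2$ symbols, read directly from a node, handles all the atoms. It handles independence because $\rho_v\ge0$. It also handles inclusion because $\varphi_v(0,0)=\rho_v(0,0)=0$.
- Applied elementwise to sets, the same operation handles both quantifiers.

The first stage above disappears, the second becomes one paragraph, and the third is replaced by a three-line calculation. The lemma has no cases for connectives and does not distinguish $\exists$ from $\forall$. Unlike the proof in [1], it gives one explicit algorithm for all $K$ and $\psi$.

**Credit.** Iterated power sets are a classical way to record quantifier information. They come from the composition method of Feferman and Vaught [8] and Shelah [9], surveyed in [10], and they also underlie the subset construction for automata. For graphs, they appear as the characteristic trees of Langer, Rossmanith and Sikdar [11] and the evaluation trees of Drabik and Masařík [12]. That dependent sets can all be treated as one class is noted in [6]. I claim no novelty for these ideas, only for reducing the matroid theorem to the identity below.

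## 3. The proof

### Normal form

We first remove element variables in the usual way. Write $Y\subsetneq X$ for $Y\subseteq X\wedge\neg(X\subseteq Y)$. A set $X$ is a singleton exactly when
$$\exists Y\,\big(Y\subsetneq X\ \wedge\ \forall Z\,(Z\subsetneq X\to Z\subseteq Y)\big).$$
Replace element variables by set variables restricted to singletons, membership by inclusion, and equality by two inclusions. Rename variables and move all quantifiers to the front. We may thus assume that
$$\psi=Q_1X_1\cdots Q_qX_q\ \theta,$$
where each $Q_i$ is $\exists$ or $\forall$, and $\theta$ is a Boolean combination of $m$ atoms of the forms $\mathrm{ind}(X_i)$ and $X_i\subseteq X_j$.

### The nested set at a node

Let $C=\{0,\dots,K\}\cup\{\bot\}$, where $\bot$ is a new symbol meaning "false". For a node $v$ and sets $X_1,\dots,X_q\subseteq E_v$, define a vector $t_v(X_1,\dots,X_q)\in C^m$ with one coordinate for each atom:

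- the coordinate of $\mathrm{ind}(X_i)$ is $c_v(X_i)$ if $\ell_v(X_i)=|X_i|$, and $\bot$ otherwise;
- the coordinate of $X_i\subseteq X_j$ is $0$ if the inclusion holds, and $\bot$ otherwise.

For $k=q-1,\dots,0$, put
$$t_v(X_1,\dots,X_k)=\{\,t_v(X_1,\dots,X_k,X): X\subseteq E_v\,\}.\tag{2}$$
Write $\tau_v$ for the set obtained at $k=0$. It belongs to the $q$-fold iterated power set $\mathcal P^q(C^m)$, a finite set that depends only on $K$ and $\psi$.

### The product at a node

For an inner node $v$ and $a,b\in C$, define
$$
a*_vb=\begin{cases}\varphi_v(a,b)&\text{if } a\ne\bot,\ b\ne\bot\text{ and }\rho_v(a,b)=0,\\ \bot&\text{otherwise.}\end{cases}
$$
Multiply vectors coordinatewise. Multiply sets of vectors, sets of sets of vectors, and so on, elementwise:
$$A*_vB=\{\,a*_vb: a\in A,\ b\in B\,\}.$$

**Lemma.** *If $v$ has children $u,w$, then $\tau_v=\tau_u*_v\tau_w$.*

*Proof.* We show by downward induction on $k$ that
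$$t_v(\bar Y\cup\bar Z)=t_u(\bar Y)*_vt_w(\bar Z)\tag{3}$$
for all $k$-tuples $\bar Y$ of subsets of $E_u$ and $\bar Z$ of subsets of $E_w$, where the union is taken coordinatewise. The case $k=0$ is the lemma.

Let $k=q$. An inclusion holds for $\bar Y\cup\bar Z$ exactly when it holds for both $\bar Y$ and $\bar Z$. Since $0*_v0=0$ and every product involving $\bot$ is $\bot$, this proves (3) in the inclusion coordinates. For an independence coordinate, put $d_v(X)=|X|-\ell_v(X)$. By (1),
$$d_v(Y_i\cup Z_i)=d_u(Y_i)+d_w(Z_i)+\rho_v\big(c_u(Y_i),c_w(Z_i)\big).$$
The function $d$ is nonnegative at the leaves, so this recurrence makes it nonnegative at every node. Hence the left side is zero exactly when all three terms on the right are zero. In that case both sides of (3) have coordinate $\varphi_v(c_u(Y_i),c_w(Z_i))$. Otherwise both have coordinate $\bot$.

Now let $k<q$. The subsets of $E_v$ are exactly the unions of a subset of $E_u$ and a subset of $E_w$. So (2) and the induction hypothesis give
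$$
\begin{aligned}
t_v(\bar Y\cup\bar Z)
&=\{\,t_v(\bar Y\cup\bar Z,\;Y\cup Z): Y\subseteq E_u,\ Z\subseteq E_w\,\}\\
&=\{\,t_u(\bar Y,Y)*_vt_w(\bar Z,Z): Y\subseteq E_u,\ Z\subseteq E_w\,\}\\
&=t_u(\bar Y)*_vt_w(\bar Z).\qquad\square
\end{aligned}
$$

### Proof of the Theorem

Compute the sets $\tau_v$ from the leaves upwards, storing them as nested lists without repetitions. At a leaf, use the definition, which involves only $2^q$ tuples of subsets. At an inner node, use the Lemma. Every $\tau_v$ lies in the fixed finite set $\mathcal P^q(C^m)$, so each of the $2n-1$ nodes takes constant time.

Let $o$ be the root. Since $\ell_o=r$, an atom is true of $X_1,\dots,X_q$ in $M$ exactly when its coordinate in $t_o(X_1,\dots,X_q)$ is not $\bot$. For $a\in C^m$, let $\theta[a]$ be the truth value of $\theta$ when each atom is read as "its coordinate in $a$ is not $\bot$". Then
$$
M\models\psi\iff (Q_1a_1\in\tau_o)\,(Q_2a_2\in a_1)\cdots(Q_qa_q\in a_{q-1})\ \theta[a_q].\tag{4}
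$$
Indeed, by (2), as $X_k$ ranges over the subsets of $E$, the value $a_k=t_o(X_1,\dots,X_k)$ ranges over exactly the members of $t_o(X_1,\dots,X_{k-1})$. We can therefore replace the quantifiers one at a time, starting with the innermost.

All quantifiers on the right of (4) range over sets of bounded size, so that side can be evaluated in constant time. The total time is $O(n)$. $\blacksquare$

## 4. An example and two remarks

Nothing in this section is needed for the proof.

**Example.** The sentence $\exists X\,\forall Y\,(\mathrm{ind}(X)\wedge Y\subseteq X)$ says that $E$ is independent. At a non-loop leaf $e$ we have $\tau_e=\{A,B\}$, where
$$A=\{(0,0),(0,\bot)\},\qquad B=\{(1,0)\}$$
come from $X=\emptyset$ and $X=\{e\}$ respectively.

Join two such leaves at a root $o$ with $\varphi_o\equiv0$, $\rho_o(1,1)=1$, and $\rho_o=0$ elsewhere. This describes two parallel elements. The products $A*_oA$, $A*_oB$ and $B*_oA$ all equal $A$, while $B*_oB=\{(\bot,0)\}$. Every member of $\tau_o$ contains a vector with a coordinate $\bot$, so (4) says that the sentence is false.

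If instead $\rho_o(1,1)=0$, then $B*_oB=\{(0,0)\}$ and the sentence is true.

**An explicit bound.** Let $N_0=(K+2)^m$, $N_{i+1}=2^{N_i}$ and $L=N_0N_1\cdots N_{q-1}$. Written as a nested list, a member of $\mathcal P^q(C^m)$ contains at most $L$ occurrences of vectors. One product takes at most $L^2$ vector multiplications, followed by sorting and removing repetitions from the inside out. For $\psi$ in normal form, the algorithm therefore runs in time $(L+|\psi|)^{O(1)}\,n$, with an absolute constant in the exponent.

**Modular counting.** The logic of [6] also has atoms $|X_i|\equiv s\pmod p$. Give such an atom the coordinate $|X_i|\bmod p$, let $*_v$ be addition modulo $p$ in that coordinate, and read the atom at the root as "the coordinate equals $s$". Equation (3) holds in this coordinate because sizes of disjoint sets add. The rest of the proof is unchanged, so the Theorem also holds for counting MSO.
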